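# A cell-structure proof of the Baer–Johnson–Marek deformation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baer, Johnson and Marek identified the stable comodule categories of two synthetic Hopf algebroids with deformations along the Cartan–Eilenberg and algebraic Novikov spectral sequences. We give one short proof of both theorems, at every prime. It rests on one observation: the synthetic form of $H_*BP$ is obtained from the unit by attaching cells whose stem and weight are equal and positive. We also show that both categories are cellular, so the restriction to cellular objects in the original theorems can be dropped.

## 1. The theorem

Fix a prime $p$ and put $P=H_*(BP;\mathbb F_p)$. We treat two cases together.

* **(CE)** $(A,\Gamma)=(\mathbb F_p,\mathcal A_*)$ is the dual Steenrod algebra, and $(\tilde A,\tilde\Gamma)=(\mathbb F_p[\tau],\mathcal A^{BP}_\star)$ is its $BP$-synthetic form.
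* **(AN)** $(A,\Gamma)=(BP_*,BP_*BP)$, and $(\tilde A,\tilde\Gamma)=(\pi_{*,*}\nu BP,\ \pi_{*,*}(\nu BP\otimes\nu BP))$ is its $\mathbb F_p$-synthetic form. We write $\tau$ for the parameter called $\lambda$ in [BJM].

The synthetic objects have an internal degree $t$ and a weight $w$, with $|\tau|=(0,-1)$. Only $t$ contributes Koszul signs.

Let $\mathcal C=\mathrm{Stable}(\Gamma)$ and $\tilde{\mathcal C}=\mathrm{Stable}(\tilde\Gamma)$ be Hovey's stable comodule categories. Their *spheres* are
$$S^{n,t}=\Sigma^{n-t}A\langle t\rangle,\qquad S^{n,t,w}=\Sigma^{n-t}\tilde A\langle t,w\rangle,$$
where the brackets shift the grading. They corepresent the homotopy groups $\pi_{n,t}$ and $\pi_{n,t,w}$. For a comodule $M$ we have $\pi_{n,t,w}M=\mathrm{Ext}^{t-n,t,w}_{\tilde\Gamma}(\tilde A,M)$, and we call $n$ the *stem*. A category is *cellular* if its spheres generate it under colimits.

Give $\mathcal C$ the t-structure whose connective objects are those with no homotopy in negative stems (Lemma 3). Let $\mathcal C^{\rm fil}$ be the category of diagrams $\cdots\to X_{w+1}\to X_w\to\cdots$, with Day convolution. Let $\mathrm{Wh}:\mathcal C\to\mathcal C^{\rm fil}$ be the Whitehead tower functor. The *Adams deformation* is
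$$\mathrm{Ad}_P(\mathcal C)=\mathrm{Mod}(\mathcal C^{\rm fil};D),\qquad D=\mathrm{Tot}\,\mathrm{Wh}(P^{\otimes\bullet+1}).$$
In either $\mathcal C$ or $\tilde{\mathcal C}$, let $\mathbf 1'$ denote the unit $\mathbf 1$ in case (CE), and its $p$-completion in case (AN).

**Theorem.** *In both cases:*

(a) *$\tilde{\mathcal C}$ is cellular.*

(b) *There is a $\mathcal C$-linear equivalence of presentably symmetric monoidal stable ∞-categories*
$$\mathrm{Mod}(\tilde{\mathcal C};\mathbf 1')\simeq \mathrm{Ad}_P(\mathcal C),$$
*under which $\tau$ corresponds to the structure maps of filtered objects.*

(c) *The generic fibre, that is, the subcategory on which $\tau$ is invertible, is $\mathrm{Mod}(\mathcal C;\mathbf 1')$.*

(d) *The special fibre is $\mathrm{Mod}(\tilde{\mathcal C};\mathbf 1'/\tau)\simeq\mathrm{Mod}(\mathcal C^{\rm gr};\mathrm{gr}\,D)$. The homotopy groups of $\mathrm{gr}\,D$ form the $E_2$-page of the Cartan–Eilenberg spectral sequence for $P\subset\mathcal A_*$ in case (CE), and of the algebraic Novikov spectral sequence in case (AN).*

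**Previous work.** Parts (b)–(d), for the cellular subcategory of $\tilde{\mathcal C}$, are the deformation theorems of Baer, Johnson and Marek [BJM, Theorems 6.1 and 6.2]. I know of no other proof. Their outline comes from [GIKR] and [BHS, Appendix C]: present the category as modules over a filtered ring, resolve the unit, and recognize the terms of the resolution as Whitehead towers. To carry this out, [BJM] uses:

* a fracture square and the synthetic Adams spectral sequence, to compute $\tilde\Gamma$ in case (AN);
* the recognition theorem for deformation pairs of [BHS];
* a universal coefficient spectral sequence, to identify the hearts of twisted t-structures;
* Mantovani's theorems on nilpotent completion [Man], applied with those hearts, to prove convergence;
* separate Ext calculations for all terms of the two resolutions, one of them by a synthetic algebraic Novikov spectral sequence.

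**What is new.** We keep the outline but need none of these tools. The cell structure of Lemma 5 gives both substantial steps, in both cases. Since stem equals weight on the cells, the terms of the resolution are Whitehead towers. Since the weights are positive, the resolution converges modulo $\tau$ after finitely many stages in each weight. Only the homotopy of the first term has to be known. The first of these two uses of cells is analogous to the treatment of complexes with even cells in [GIKR].

Part (a) was left open in [BJM, Remark 6.8]. The corresponding statement for $\mathcal C$ is classical; see [Hov, §6].

Sections 2 and 3 describe the objects involved. The main argument is in Section 4. No result of [BJM] is used.

## 2. The two Hopf algebroids

Inverting $\tau$ is a symmetric monoidal functor from synthetic spectra to spectra, left inverse to $\nu$ [Pst, §4]. So in both cases $\tilde\Gamma[\tau^{-1}]=\Gamma[\tau^{\pm1}]$ as Hopf algebroids, where we place $\Gamma$ in weight $0$.

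**Case (CE).** By [Pst, §6.2], $\tilde\Gamma$ is the graded-commutative $\mathbb F_p[\tau]$-algebra on classes $b_i$ ($i\ge1$) and $\tau_i$ ($i\geq0$) with
$$|b_i|=(2p^i-2,\,2p^i-2),\qquad |\tau_i|=(2p^i-1,\,2p^i-2).$$
The relations are $\tau_i^2=0$ for $p$ odd, and $\tau_i^2=\tau^2b_{i+1}$ for $p=2$. The synthetic form of $P$ is the sub-Hopf algebra $\tilde P=\mathbb F_p[\tau,b_1,b_2,\dots]$. The quotient is $E[\tau]$, where $E$ is exterior on the primitive classes $\tau_i$. Change of rings [Rav, A1.3.13] gives
$$\pi_{*,*,*}\tilde P=\mathrm{Ext}_{E[\tau]}(\mathbb F_p[\tau],\mathbb F_p[\tau])=\mathbb F_p[\tau][a_0,a_1,\dots],$$
where $a_i=[\tau_i]$ has stem and weight $2p^i-2$. In this case put $J=0\subset \tilde A$.

**Case (AN).** Let $I=(v_0,v_1,\dots)\subset BP_*$, with $v_0=p$, and put $I^s=BP_*$ for $s\le0$.

**Lemma 1.** *Inverting $\tau$ identifies $\tilde A_{t,w}$ with $(I^{w-t})_t$ and $\tilde\Gamma_{t,w}$ with $(I^{w-t}\Gamma)_t$.*

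*Proof.* We use the following properties of $\nu=\nu_{\mathbb F_p}$ [Pst, §4]. It preserves sums and tensor products, and $\nu\Sigma=\Sigma^{1,1}\nu$. It preserves cofibre sequences that are short exact on mod $p$ homology. The map $\pi_{t,w}\nu X\to\pi_tX$ is bijective for $w\le t$. If $K$ is an $H\mathbb F_p$-module, then $\pi_{t,w}\nu K=0$ for $w>t$.

The classical Adams spectral sequence of $BP$ collapses, and its $E_2$-page is polynomial on classes of filtration one detecting the $v_i$ [Rav, §§3.1, 4.1]. So a minimal Adams resolution $X_{s+1}\to X_s\to K_s$ of $X_0=BP$ has $\pi_*X_s=I^s\subset BP_*$. The cofibre sequences
$$\Sigma^{0,1}\nu X_{s+1}\to\nu X_s\to\nu K_s$$
show that $\pi_{t,w-1}\nu X_{s+1}\to\pi_{t,w}\nu X_s$ is onto for $w>t$. Hence, for $s\geq 0$, the first map in
$$\pi_tX_s=\pi_{t,t}\nu X_s\longrightarrow\pi_{t,t+s}\nu BP\longrightarrow\pi_tBP$$
is onto. The composite is injective with image $(I^s)_t$, so the second map is too. This proves the claim for $\tilde A$. The claim for $\tilde\Gamma$ follows because the $BP$-module $BP\otimes BP$ is a sum of suspensions of $BP$. ∎

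Put $\tilde v_i=\tau^{-(2p^i-1)}v_i$ and $b_i=\tau^{-(2p^i-2)}t_i$. The lemma says that
$$\tilde A=\mathbb Z_{(p)}[\tau,\tilde v_0,\tilde v_1,\dots]/(\tau\tilde v_0-p),\qquad\tilde\Gamma=\tilde A[b_1,b_2,\dots].$$
The sequence $\tilde v_0,\tilde v_1,\dots$ is regular, since $\tilde A$ is a domain and $\tilde A/\tilde v_0=\mathbb F_p[\tau,\tilde v_1,\dots]$.

Let $J_i=(\tilde v_0,\dots,\tilde v_{i-1})$ and $J=\bigcup J_i$. Multiplying the classical relation $\eta_Rv_i-v_i\in(v_0,\dots,v_{i-1})\Gamma$ by $\tau^{-(2p^i-1)}$ shows that $\eta_R\tilde v_i\equiv\tilde v_i$ modulo $J_i$. In particular these ideals are invariant.

The $\Gamma$-comodule $P$ is the extended comodule $\Gamma\otimes_AA/I$. We put
$$\tilde P=\tilde\Gamma\otimes_{\tilde A}\tilde A/J=\mathbb F_p[\tau,b_1,b_2,\dots].$$
This is also extended, so $\pi_{*,*,*}\tilde P=\tilde A/J=\mathbb F_p[\tau]$.

**Both cases.** We have seen that
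$$\pi_{*,*,*}\tilde P\text{ is free over }\mathbb F_p[\tau]\text{ on classes whose stem equals their weight.}\tag{1}$$

For $M=A$ or $P$, the inclusion $\tilde M\subset M[\tau^{\pm1}]$ is an equality in weights $\le0$. Since $\tilde\Gamma$ is free over $\tilde A$ on elements of weight $\ge0$, the same holds for the cobar complexes. So the weight-zero inclusions $\Gamma\to\tilde\Gamma$ and $M\to\tilde M$, followed by multiplication by $\tau^{-w}$, induce isomorphisms
$$\mathrm{Ext}^{s,t}_\Gamma(A,M)\cong\mathrm{Ext}^{s,t,w}_{\tilde\Gamma}(\tilde A,\tilde M)\qquad(w\le0).\tag{2}$$

## 3. Stable comodules as filtered objects

We recall the definition of the stable category [Hov], [BH, §3]. Let $(B,\Psi)$ be an *Adams* Hopf algebroid. This means that $\Psi$ is a filtered colimit of dualizable comodules, which are those that are finitely generated and projective over $B$. Then $\mathrm{Stable}(\Psi)$ is the Ind-completion of the thick subcategory of the derived category $\mathrm D(\Psi)$ generated by the dualizable comodules. It is presentably symmetric monoidal.

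Comodules become objects of $\mathrm{Stable}(\Psi)$ through the right adjoint of $\mathrm{Stable}(\Psi)\to \mathrm D(\Psi)$. This passage is lax symmetric monoidal and takes short exact sequences to cofibre sequences. It preserves filtered colimits, because maps from dualizable comodules are computed by cobar complexes.

A map of Adams Hopf algebroids induces, by base change, a symmetric monoidal left adjoint $c$ between the stable categories. A compatible map of commutative comodule algebras $M\to M'$ induces a commutative algebra map $cM\to M'$, with the usual effect on Ext.

**Lemma 2.** *Let $(B,\Psi)$ be any of our four Hopf algebroids, and let $\mathfrak a\subset B$ be an invariant ideal. Let $M$ be a comodule that is free over $B/\mathfrak a$ and bounded below in internal degree. The span $M^{\le d}$ of the basis elements of internal degree $\le d$ is a subcomodule. The quotient $M^{\le d}/M^{\le d-1}$ is a sum of shifts of $B/\mathfrak a$, one for each basis element of degree $d$.*

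*Proof.* Both $B$ and $\Psi$ vanish in negative internal degrees, and they agree in degree $0$. So the coaction on a basis element $m$ of degree $d$ is $1\otimes m$ modulo $\Psi\otimes_B M^{\le d-1}$. ∎

Taking $M=\Psi$ shows that our Hopf algebroids are Adams. Each $B$ has a unique maximal homogeneous ideal, so every dualizable comodule is free over $B$, by Nakayama's lemma. By Lemma 2 it is a finite iterated extension of spheres. Hence the spheres are compact generators of $\mathcal C$ and of $\tilde{\mathcal C}$. **This proves (a).**

The next lemma shows that $D$ is well defined.

**Lemma 3.** *The objects with no homotopy in negative stems form the connective part of a t-structure on $\mathcal C$. They include $\mathbf 1$ and are closed under tensor products.*

*Proof.* Under colimits and extensions, the spheres of stem $\ge0$ generate the connective part $\mathcal C_{\ge0}$ of a t-structure [HA, 1.4.4.11]. It is closed under tensor products, and $\mathcal C_{\le-1}$ consists of the objects with no homotopy in stems $\ge0$.

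The reduced cobar complex shows that $\mathbf 1$ has no homotopy in negative stems, so neither does any object of $\mathcal C_{\ge0}$. Conversely, if $X$ has none, then its truncation in $\mathcal C_{\le-1}$ has no homotopy at all, and so vanishes. ∎

For a filtered object $X$, write $|X|=\mathrm{colim}_{w\to-\infty}X_w$ and $\mathrm{gr}_wX=X_w/X_{w+1}$. For $Y\in\mathcal C$, let $Y(w)$ be the filtered object that is $Y$ in filtrations $\le w$ and $0$ above.

The inclusion $\Gamma\to\tilde\Gamma$ gives a functor $c:\mathcal C\to\tilde{\mathcal C}$, which defines the $\mathcal C$-linear structure on $\tilde{\mathcal C}$. The invertible comodules $\tau^{-w}\tilde A\subset\tilde A[\tau^{-1}]$, with their inclusions and products, give a symmetric monoidal functor $(\mathbb Z,\le,+)\to\tilde{\mathcal C}$. By the universal property of Day convolution [HA, §4.8.1], these two functors determine a symmetric monoidal left adjoint
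$$L:\mathcal C^{\rm fil}\to\tilde{\mathcal C},\qquad L(S^{n,t}(w))=S^{n,t,w}.$$
Its right adjoint $R$ satisfies $\pi_{n,t}(RX)_w=\pi_{n,t,w}X$, with the structure maps acting as $\tau$. The first assertion below is the usual Morita argument [SS].

**Lemma 4.** *The functor $R$ induces a $\mathcal C^{\rm fil}$-linear symmetric monoidal equivalence $\tilde{\mathcal C}\simeq\mathrm{Mod}(\mathcal C^{\rm fil};R\mathbf 1)$. The functor $X\mapsto|RX|$ is symmetric monoidal and takes the commutative algebra $\tilde P$ to $P$.*

*Proof.* The left adjoint $M\mapsto\mathbf 1\otimes_{LR\mathbf 1}LM$ is symmetric monoidal and $\mathcal C^{\rm fil}$-linear. It takes the compact generators $R\mathbf 1\otimes S^{n,t}(w)$ to the compact generators $S^{n,t,w}$. So it is an equivalence if it is fully faithful on these generators. As they are invertible, this reduces to the identity $\pi_{n,t}(R\mathbf 1)_w=\pi_{n,t,w}\mathbf 1$.

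By (2), the algebra maps $\mathbf 1(0)\to R\mathbf 1$ and $P(0)\to R\tilde P$ are equivalences in filtrations $\le0$. Hence $|R\mathbf 1|\simeq\mathbf 1$ and $|R\tilde P|\simeq P$. The symmetric monoidal left adjoint $|-|$ therefore induces a symmetric monoidal functor from $R\mathbf 1$-modules to $\mathrm{Mod}(\mathcal C;\mathbf 1)=\mathcal C$. ∎

From now on we omit $R$ and regard objects of $\tilde{\mathcal C}$ as filtered objects. Their limits and colimits are computed levelwise. Their tensor products are always taken in $\tilde{\mathcal C}$.

## 4. The cells of $\tilde P$ and the proof of the theorem

Let $\mathcal D_k\subset\tilde{\mathcal C}$ be the smallest full subcategory that contains $0$ and the *diagonal spheres* $S^{w,t,w}$ with $w\ge k$, and that is closed under extensions and filtered colimits. It is closed under sums, and $\mathcal D_k\otimes\mathcal D_l\subset\mathcal D_{k+l}$.

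**Lemma 5.** *The cofibre $Q$ of $\mathbf 1\to\tilde P$ lies in $\mathcal D_1$. In particular $\tilde P\in\mathcal D_0$.*

*Proof.* Call a map *good* if its cofibre lies in $\mathcal D_1$. Finite and countable composites of good maps are good. If the source of a good map lies in $\mathcal D_0$, so does its target. We show that both maps in $\tilde A\to\tilde A/J\to\tilde P$ are good.

The first map is the identity in case (CE). In case (AN) it is the composite of the maps $\tilde A/J_i\to\tilde A/J_{i+1}$ for $i\geq0$. With $d=2p^i-2$, there are exact sequences of comodules
$$0\to(\tilde A/J_i)\langle d,d+1\rangle\xrightarrow{\ \tilde v_i\ }\tilde A/J_i\to\tilde A/J_{i+1}\to0.$$
So the $i$-th map has cofibre $S^{d+1,d,d+1}\otimes\tilde A/J_i$, and it is good by induction on $i$. In particular $\tilde A/J\in\mathcal D_0$.

In both cases $\tilde P$ is free over $\tilde A/J$ on the monomials in the $b_i$. Every monomial other than $1$ has bidegree $(d,d)$ for some $d\ge1$. By Lemma 2, the second map is a countable composite of maps whose cofibres are sums of copies of $S^{d,d,d}\otimes\tilde A/J$ with $d\ge1$. So it is good. ∎

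Consider the commutative algebra $T=\mathrm{Tot}\,\tilde P^{\otimes\bullet+1}$ in $\tilde{\mathcal C}$. We identify it first with $D$ and then with $\mathbf 1'$.

### Step 1. The underlying filtered commutative algebra of $T$ is $D$

By Lemma 3, the filtered objects with $X_w\in\mathcal C_{\ge w}$ for all $w$ form a symmetric monoidal subcategory of $\mathcal C^{\rm fil}$. The functor $\mathrm{Wh}$ is right adjoint to the restriction of $|-|$ to this subcategory. This gives $\mathrm{Wh}$ its lax symmetric monoidal structure, and makes the unit $X\to\mathrm{Wh}|X|$ a symmetric monoidal transformation.

Call a filtered object $X$ *pure* if, for all $w$,
$$X_w\in\mathcal C_{\ge w}\qquad\text{and}\qquad|X|/X_w\in\mathcal C_{\le w-1}.$$
This says exactly that the unit is defined at $X$ and is an equivalence. Both conditions are preserved by extensions, by filtered colimits, and by tensoring with a diagonal sphere.

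By (1), the group $\pi_{n,t,w}\tilde P$ vanishes for $w>n$ and maps isomorphically to $\pi_{n,t}|\tilde P|$ for $w\le n$. So $\tilde P$ is pure, and hence so is $\tilde P\otimes X$ for every $X\in\mathcal D_0$. By Lemma 5, every $\tilde P^{\otimes m+1}$ is therefore pure. With Lemma 4 we obtain equivalences of cosimplicial filtered commutative algebras
$$\tilde P^{\otimes\bullet+1}\ \simeq\ \mathrm{Wh}\,|\tilde P^{\otimes\bullet+1}|\ \simeq\ \mathrm{Wh}(P^{\otimes\bullet+1}).$$
Totalizing gives $T\simeq D$.

### Step 2. The fibre $F$ of $\mathbf 1\to T$ has $\mathrm{gr}\,F=0$

For any algebra, the fibre of the map from $\mathbf 1$ to the partial totalization $\mathrm{Tot}_{k-1}$ of its cobar construction is the $k$-th tensor power of the fibre of its unit [MNN, Proposition 2.14]. Thus
$$F\simeq\lim_k\ \Sigma^{-k}Q^{\otimes k}.$$
By (2), $\mathrm{gr}_w\mathbf 1=0$ for $w<0$. So $\mathrm{gr}_w$ vanishes on $\mathcal D_k$ whenever $k>w$. By Lemma 5, $Q^{\otimes k}\in\mathcal D_k$. Since $\mathrm{gr}_w$ commutes with limits, $\mathrm{gr}_wF$ is the limit of a tower that is eventually zero.

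### Step 3. $T\simeq\mathbf 1'$ as commutative algebras

Call $X$ *complete* if $\lim_{w\to\infty}X_w=0$. Complete objects are closed under limits and cofibres. A complete object with $\mathrm{gr}\,X=0$ is zero. If, for each $(n,t)$, we have $\pi_{n,t,w}X=0$ for all large $w$, then $X$ is complete. In particular pure objects are complete, and so $T$ is complete.

In case (CE), the cobar complex of $\tilde A$ vanishes for $w>t$. So $\mathbf 1$ is complete, and hence so is $F$. By Step 2, $F=0$.

In case (AN), write $h=\tilde v_0\in\pi_{0,0,1}\mathbf 1$. All the other generators $\tau,\tilde v_i,b_i$ satisfy $w\le2t$, so the cobar complex of $\tilde A/h$ vanishes for $w>2t$. Thus $\mathbf 1/h$ is complete, and hence so is $F/h$. By Step 2, $F/h=0$.

Now both $\tau$ and $h$ act invertibly on $F$, and therefore so does $p=\tau h$. So $\mathbf 1\to T$ is an equivalence modulo $p$. Also $T$ is $p$-complete, being a limit of objects killed by $p$. Hence the algebra map $\mathbf 1\to T$ is the $p$-completion.

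### Proof of (b)

Step 3, Lemma 4 and Step 1 give, in that order, $\mathcal C^{\rm fil}$-linear symmetric monoidal equivalences
$$\mathrm{Mod}(\tilde{\mathcal C};\mathbf 1')\simeq\mathrm{Mod}(\tilde{\mathcal C};T)\simeq\mathrm{Mod}(\mathcal C^{\rm fil};T)\simeq\mathrm{Mod}(\mathcal C^{\rm fil};D).$$
Linearity over $\mathcal C^{\rm fil}$ includes both $\mathcal C$-linearity and the statement about $\tau$.

### Proof of (c)

The $\tau$-invertible filtered objects are the constant ones, and $|-|$ identifies them with $\mathcal C$. So the $\tau$-invertible $D$-modules form the category $\mathrm{Mod}(\mathcal C;|D|)$. In filtrations $w\le0$, the unit of $\tilde{\mathcal C}$ is constant at the unit of $\mathcal C$, by (2). Since $p$-completion is computed levelwise, Steps 1 and 3 give $|D|\simeq\mathbf 1'$.

### Proof of (d)

The functor $\mathrm{gr}$ is base change along $\mathbf 1(0)\to\mathbf 1(0)/\tau$, under a symmetric monoidal equivalence $\mathrm{Mod}(\mathcal C^{\rm fil};\mathbf 1(0)/\tau)\simeq\mathcal C^{\rm gr}$. For spectra this is in [Lur, §3.2], and the general case follows by tensoring with $\mathcal C$. Applying this base change to (b) gives the stated equivalence.

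By Steps 1 and 2, the homotopy of $\mathrm{gr}\,D$ is that of $\mathbf 1/\tau$. This is the cohomology of the cobar complex of $\tilde A/\tau$. In case (AN), Lemma 1 identifies that complex with the $I$-adic associated graded of the cobar complex of $BP_*$. Its cohomology is by definition the algebraic Novikov $E_2$-page, with pages numbered as in [BJM].

In case (CE), note that $\mathrm{gr}_wD$ is the totalization of a cosimplicial object whose homotopy is concentrated in stem $w$. Its Bousfield–Kan spectral sequence collapses and gives
$$\pi_{w-f,t}\,\mathrm{gr}_wD=H^f\big(\pi_{w,t}P^{\otimes\bullet+1}\big).$$
The right side is the $E_2$-page of the $P$-based Adams spectral sequence in $\mathrm{Stable}(\mathcal A_*)$. This is a standard construction of the Cartan–Eilenberg spectral sequence of $P\to\mathcal A_*\to E$ [Pal, §1.4], [Bel]. Explicitly, change of rings identifies $\pi_{*,*}P^{\otimes\bullet+1}$ with the cobar complex computing $\mathrm{Ext}_P(\mathbb F_p,\mathrm{Ext}_E(\mathbb F_p,\mathbb F_p))$. ∎

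**Remark.** The argument also takes care of two points in the original treatment of case (AN). First, tensor powers in $\tilde{\mathcal C}$ are derived and $\tilde P$ is not flat over $\tilde A$, whereas [BJM, Lemma 6.14] computes with underived powers. The extra Tor classes come from the cells that kill the $\tilde v_i$ in Lemma 5, and they preserve purity because those cells are diagonal. Second, the zero stem of the unit contains the class $h$, which is omitted in [BJM, Example 5.20]. Step 3 accounts for it.
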